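\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1 :}}
\newcommand{\step}[1]{\medskip{\it #1.}}

\begin{document}
\centerline{\bf RANDOM MAGNETIC IMPURITIES}
\centerline{\bf WITHOUT THE LOWEST LANDAU LEVEL PROJECTION}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract :} An electron moves in the plane, in a uniform magnetic field of Landau degeneracy $\rho_L$, among Poisson point vortices of density $\rho$ and flux $0<\alpha<1$. For the full Hamiltonian, the number of excited states per unit area within $\eps$ of the lowest Landau level is proved to be $\eps^{|\kappa|+o(1)}$, with $\kappa=1/(1-\alpha)-\rho/\rho_L$. Except at the critical density, this exponent differs from that of the $\delta$ impurity problem obtained by projection on the lowest level. The exponent is also found for random fluxes, where it can freeze. Finally, the $\delta$ impurity problem is proved to be the limit $\alpha\to0$ of the model, and its counterpart is derived in every Landau level.

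\head{Introduction}
The system studied here is a planar electron in a uniform field $B>0$, together with impenetrable Aharonov-Bohm vortices located at the points of a Poisson process $\Gamma=\{z_i\}\subset\C$ of density $\rho>0$. Units are such that $\hbar=e=2m=1$. The Landau levels are then $E_n=(2n+1)B$, each with $\rho_L=B/2\pi$ states per unit area. The fluxes $\alpha_i$, in units of the flux quantum, may be all equal. More generally they are independent marks with a common law on $[\alpha_0,1)$, for some $\alpha_0>0$. The Hamiltonian is the Friedrichs extension from $C_c^\infty(\C\setminus\Gamma)$ of
\[
H=\Pi^2,\qquad \Pi=-i\nabla-A,\qquad {\rm curl}\,A=B+2\pi\sum_i\alpha_i\delta_{z_i}.
\]
Let $\av{\cdot}$ be the disorder average, $\Box$ a unit square, and $\tau(O)=\av{{\rm tr}\,1_\Box O1_\Box}$ the trace per unit area. The integrated density of states is $N(E)=\tau(1_{(-\infty,E]}(H))$, and it vanishes for $E<B$. The broadening of the lowest Landau level (LLL) is measured by
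\[
\nu(\eps)=N(B+\eps)-N(B).
\]

Desbois, Furtlehner and Ouvry \cite{DFO} (see also \cite{DFO2}) projected this model, with equal fluxes, on the LLL of the average field. They obtained the $\delta$ impurity problem solved by Br\'ezin, Gross and Itzykson \cite{BGI,KP}, following Wegner \cite{W}. For small $\eps$, that solution gives $\nu(\eps)$ the exponent $|1-f|$, where $f=\rho/(\rho_L+\alpha\rho)$. Furtlehner \cite{F} explained this power law heuristically, for the projected model with $f<1$, by clusters of impurities. For $H$ itself, Mine and Nomura studied the spectrum as a set, proved that the lower Landau levels remain infinitely degenerate in a strong field \cite{MN}, and established a Lifshitz tail for $B=0$ \cite{MN2}. To my knowledge, the behavior of $\nu(\eps)$ has not been determined without the projection.

To state the result, put $\beta_i=1-\alpha_i$, let $\beta_*<1$ be the essential supremum of $\beta$, and define
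\be\label{kappa}
M(k)=\rho\Big\langle\frac{\beta}{1-k\beta}\Big\rangle,\qquad
\kappa=\sup\{k<1/\beta_*:\ M(k)\le\rho_L\}.
\ee
The function $M$ is continuous and strictly increasing, with $M(-\infty)=0$. So $\kappa$ is finite and has the sign of $\rho_L-\rho\av\beta$. It will be proved that, {\it for every $B$, $\rho$ and flux law as above,}
\be\label{main}
\lim_{\eps\to0^+}\frac{\log\nu(\eps)}{\log\eps}=|\kappa|,
\qquad\mbox{where for equal fluxes}\quad
\kappa=\frac1{1-\alpha}-\frac{\rho}{\rho_L}.
\ee

The first part of the proof is probabilistic. It bounds the depth of the wells of the logarithmic potential of the field, uniformly in their shape. The second part is quantum mechanical, and converts wells into eigenvalues.

A last section shows when the projection is right. Let $\mathcal Q_n(z)$ be the projector on the $n+1$ states of the $n$-th Landau level whose angular momentum about $z$ is $-n,\dots,0$, and let $P_n$ be the projector on the whole level. Then, {\it for equal fluxes, fixed $B$ and $\rho$, every $n\ge0$ and every continuous $h$ of compact support,}
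\be\label{weak}
\lim_{\alpha\to0^+}\int h\Big(\frac{E-E_n}{2B\alpha}\Big)dN(E)=\tau\big(h(T_n)P_n\big),\qquad T_n=\sum_i\mathcal Q_n(z_i).
\ee

Below, $\D(x,r)$ is the disc of center $x$ and radius $r$, and $\D_r=\D(0,r)$. The uniform probability density on $\D_r$ is $\eta_r$. The function $j_r\ge0$ vanishes outside $\D_r$ and solves $-\Delta j_r=2\pi(\delta_0-\eta_r)$. Constants $C$ may change from line to line.

\head{Potential wells}
Let $\G(x)$ be the set of compactly supported $g\ge0$ such that $g(y)+\log|y-x|$ is subharmonic in $\C$. It contains the Green function with pole $x$ of any bounded open set, extended by zero and regularized on a null set \cite{AG}. Every $g\in\G(x)$ satisfies
\be\label{point}
g(y)\le\log^+\frac r{|y-x|}+\frac1{\pi r^2}\int g\qquad(r>0),
\ee
\be\label{iso}
\int(e^{2kg}-1)\le\frac{2k}{1-k}\int g\qquad(k<1).
\ee
The first bound is the mean value inequality on $\D(y,r)$. The second, an equality for the Green function of a disc centered at $x$, follows from the classical level set argument \cite{T}. By mollification one may suppose that $g$ is smooth, with $\int(-\Delta g)_+\le2\pi$; the limit is taken by Fatou's lemma if $k>0$ and in $L^1$ if $k<0$. Let $a(t)$ be the area of $\{g>t\}$. At a regular value $t>0$, the isoperimetric and Cauchy-Schwarz inequalities give
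\[
4\pi a(t)\le\oint_{g=t}|\nabla g|\oint_{g=t}|\nabla g|^{-1}\le-2\pi a'(t).
\]
Hence $e^{2t}a(t)$ is nonincreasing, whereas $2ke^{2kt}$ is nondecreasing for either sign of $k$. The left side of (\ref{iso}) is $\int_0^\infty2ke^{2kt}a(t)dt$, and Chebyshev's integral inequality for the probability $2e^{-2t}dt$ gives (\ref{iso}).

\step{The two random charges}
Two random measures $\xi$ will be needed, labelled by a sign $\sigma$. For $\sigma=+$, take $\xi=\sum_i\beta_i\delta_{z_i}$ and put $\varrho=\rho$. For $\sigma=-$, cut the plane into square cells of small dyadic side $\ell$, and put $r=\ell^2$. Call a vortex isolated if it is alone in its cell and farther than $r$ from the boundary of the cell. Take
\[
\xi=\sum_{i\ {\rm isolated}}\beta_i\,\eta_r(\cdot-z_i),\qquad\varrho=\rho\,e^{-\rho\ell^2}(1-2\ell)^2 .
\]
This $\xi$ has a bounded density, and a cell contains an isolated vortex with probability $\varrho\ell^2$.

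In both cases fix $s>0$ and $\lambda>0$, put $k=\sigma s$, and assume
\be\label{gamma}
k\beta_*<1,\qquad\gamma:=2k\Big(\lambda-\frac\varrho\rho M(k)\Big)>0 .
\ee
Define the charge $\mu$ and the well depth $W$ by
\[
\mu=\sigma(\xi-\lambda\,d^2y),\qquad W(x)=\max\Big(0,\sup_{g\in\G(x)}\int g\,d\mu\Big).
\]
Take $\max(1,s)<p<1/\beta_*$ if $\sigma=+$, and $p=\infty$ if $\sigma=-$. The aim of this section is the estimate, for all squares $\Box$ of the unit lattice,
\be\label{well}
\big\langle\|e^{2W}\|_{L^p(\Box)}^{\,s}\big\rangle\le C .
\ee
The proof gives a measurable majorant of $W$ obeying (\ref{well}), which can replace $W$ in all later uses.

The masses $X_Q=2s\mu(Q)$ of disjoint squares with integer corners are independent. By the Poisson formula for $\sigma=+$, and by $1+x\le e^x$ in each cell for $\sigma=-$,
\be\label{Psi}
\av{e^{tX_Q}}\le e^{|Q|\Psi(t)},\qquad\Psi(t)=\varrho\av{e^{2k\beta t}-1}-2k\lambda t .
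\ee
The function $\Psi$ is convex, and (\ref{iso}) applied with $k\beta$ gives
\be\label{drift}
\int\Psi(g)\le-\gamma\int g .
\ee
This controls a single $g$. It remains to control the supremum.

\step{Coarse graining}
Put $b=\Psi'(0)+\gamma/16$. Fix $t_0>0$ with $\Psi(t_0)<bt_0$, and then a power of two $K\ge2$ with $2/K^2\le t_0$. Let $\delta$ (small) and $R\ge\delta^{-5}$ be powers of two. Consider $x\in\Box=[0,1]^2$ and $g\in\G(x)$ with $\int g\le R^2$. In the rest of this section, $o(1)$ is deterministic and tends to $0$ with $\delta$, uniformly in $R,x,g$.

Let $Q_0=[-\delta R,\delta R)^2$. Cut each frame $2^{l+1}Q_0\setminus2^lQ_0$, $l\ge0$, into squares $Q$ of side $2^l\delta^5R$. Put $g_Q=\sup_Qg$ and $\bar g=\sum_Qg_Q1_Q$, so that $\bar g=0$ on $Q_0$.

If $y,y'\in Q$, the disc $\D(y,\delta^2|y|)$ avoids $x$ and contains $\D(y',(1-2\delta^2)\delta^2|y|)$. So $\bar g(y)$ is at most $1+C\delta^2$ times the mean of $g$ on $\D(y,\delta^2|y|)$. For fixed $w$, the integral of $(\pi\delta^4|y|^2)^{-1}$ over the $y$ such that $w\in\D(y,\delta^2|y|)$ is at most $1+C\delta^2$. Therefore $\int\bar g\le(1+C\delta^2)\int g$. Using (\ref{point}) with $r=R$ on $Q_0$, one gets
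\be\label{L1}
\int|\bar g-g|\le C\delta^2R^2+2\int_{Q_0}g\le C\delta^2\log(1/\delta)\,R^2 .
\ee
It follows that
\be\label{split}
2s\int g\,d\mu\le2sY(x)+\sum_Qg_QX_Q+o(1)R^2 ,
\ee
where $Y=0$ for $\sigma=-$, and $Y(x)=\sum_{z_i\in Q_0}\beta_i\log(eR/|z_i-x|)$ for $\sigma=+$. In the latter case, $p\beta_*<1$ gives $\av{e^{2pY(x)}}\le\exp(C\delta^{2-2p\beta_*}R^2)$. By Jensen's inequality, in both cases,
\be\label{core}
\big\langle\|e^{2Y}\|^s_{L^p(\Box)}\big\rangle\le e^{o(1)R^2}.
\ee

Call a square $Q$ near if it lies in $[-KR,KR)^2$, and far otherwise. On near squares, $g_Q\le\log(3/\delta)$ by (\ref{point}). Round these values up to multiples of $\delta^2$. This defines a step function $\hat g$ on the near squares. It belongs to a list that does not depend on $x$ or $g$, and whose size $C_\delta$ does not depend on $R$. By (\ref{Psi}),
\[
Z_1=\max_{\hat g}\sum_{Q\ \rm near}\big(\hat g_QX_Q-|Q|\Psi(\hat g_Q)\big)
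\quad\mbox{satisfies}\quad\av{e^{Z_1}}\le C_\delta .
\]
One has $X_Q\ge-C|Q|$. The Lipschitz constant of $\Psi$ on $[0,\log(4/\delta)]$ is $O(\delta^{-2k_+\beta_*})$, and $k_+\beta_*<1$. With (\ref{L1}), this gives
\be\label{near}
\sum_{Q\ \rm near}g_QX_Q\le Z_1+\int_{\rm near}\Psi(g)+o(1)R^2 .
\ee

On far squares, (\ref{point}) with $r=|y-x|$ gives $g_Q\le2/K^2\le t_0$. Put $Z_2=t_0\sum_{\rm far}(X_Q-b|Q|)_+$. All frames contain the same number of squares, whose areas are at least $1$ and grow geometrically. Hence
\[
\av{e^{Z_2}}\le\prod_{Q\ \rm far}\big(1+e^{-|Q|(bt_0-\Psi(t_0))}\big)\le C_\delta .
\]
Since $\Psi'(0)t\le\Psi(t)$, one has
\be\label{far}
\sum_{Q\ \rm far}g_QX_Q\le Z_2+b\int_{\rm far}\bar g\le Z_2+\int_{\rm far}\Psi(g)+\Big(\frac\gamma{16}+o(1)\Big)R^2 ,
\ee
and also $\int_{Q_0}\Psi(g)\ge-o(1)R^2$. Combining (\ref{drift}), (\ref{split}), (\ref{near}) and (\ref{far}),
\[
2s\int g\,d\mu\le2sY(x)+Z_1+Z_2-\gamma\int g+\Big(\frac\gamma{16}+o(1)\Big)R^2 .
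\]

The variables $Y,Z_1,Z_2$ are independent and do not depend on $g$. Fix $\delta$ small enough. By (\ref{core}), the supremum of $\exp(2\int g\,d\mu)$ over the class $R^2/4<\int g\le R^2$ has a majorant $F_R(x)$ with
\[
\av{\|F_R\|^s_{L^p(\Box)}}\le C_\delta\, e^{-\gamma R^2/8}.
\]
The initial class $\int g\le\delta^{-10}$ has a majorant with a finite moment in the same way. As $s\le p$, one has $\|\sup_RF_R\|_p^s\le\sum_R\|F_R\|_p^s$. Summing over dyadic $R$ proves (\ref{well}).

\step{The obstacle problem}
The depth $W$ will enter through the following classical fact \cite[Ch.~IV]{KS}. For a bounded function $\mu_0$ on a disc $\Omega$, there is a function $U\ge0$, in $W^{2,q}(\Omega)$ for all finite $q$ and vanishing on $\partial\Omega$, such that
\be\label{obst}
-\Delta U=2\pi\mu_0\,1_{\{U>0\}}\ge2\pi\mu_0 .
\ee
In particular, if $U(x)>0$, then $U(x)=\int g\mu_0$, where $g\in\G(x)$ is the Green function of $\{U>0\}$.

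\head{Quantum Mechanics}
By periodicity in the fluxes, $\alpha_i$ may be replaced by $-\beta_i$. Take $A=(-\partial_y\phi,\partial_x\phi)$ with $\Delta\phi=2\pi(\rho_L-\sum_i\beta_i\delta_{z_i})$. Adding a harmonic function to $\phi$ is a gauge transformation. As in \cite{AC}, introduce
\[
D=\Pi_x+i\Pi_y=-2ie^{-\phi}\db e^{\phi},\qquad D^\dagger=\Pi_x-i\Pi_y=-2ie^{\phi}\partial e^{-\phi}.
\]
For any potential $\phi$ that is in $W^{2,q}$, $q>2$, near the support of a compactly supported $w\in H^1$,
\be\label{BK}
\|Dw\|^2=\|\Pi w\|^2-\int\Delta\phi\,|w|^2,\qquad\|D^\dagger w\|^2=\|\Pi w\|^2+\int\Delta\phi\,|w|^2 .
\ee
Let $D$ also denote the closure from $C_c^\infty(\C\setminus\Gamma)$. Then $H-B=D^*D$. The adjoint $D^*$ is $D^\dagger$, acting on all $\chi\in L^2$ for which $D^\dagger\chi$, computed off $\Gamma$, is in $L^2$. Put $S_-=D$ and $S_+=D^*$, so that
\be\label{mod}
|S_-(e^{-\phi}u)|=2e^{-\phi}|\db u|,\qquad|S_+(e^{\phi}\bar u)|=2e^{\phi}|\db u| .
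\ee

Brownian paths avoid $\Gamma$. The Feynman-Kac-It\^o formula \cite{BHL}, applied on an exhaustion of $\C\setminus\Gamma$, thus bounds the kernel of $e^{-tH}$ by the free one, and $N(E)\le CE$. For an operator $O$ that is translation covariant up to gauge, $\tau(O^*O)=\tau(OO^*)$, as one sees by summing $\av{\|1_{\Box'}O1_\Box\|^2_{HS}}$ over either square. The polar decomposition of $D$ then gives, for both signs,
\be\label{susy}
\nu(\eps)=\tau\big(1_{(0,\eps]}(S_\sigma^*S_\sigma)\big).
\ee

\step{Zero modes}
A zero mode of $S_+$ is $\chi=e^\phi\bar v$ with $v$ entire, because $v$ is locally square integrable. A zero mode of $S_-$ is $\psi=e^{-\phi}u$ with $u$ entire, because $|\psi|\in H^1$ excludes poles. Suppose that $\kappa\ne0$ and that $S_\sigma$, with $\sigma={\rm sign}\,\kappa$, has a zero mode. By Jensen's formula, the mean $I(r)$ of the logarithm of its modulus on the circle $|z|=r$ obeys
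\[
rI'(r)\ge\sigma\Big(\rho_L\pi r^2-\sum_{|z_i|<r}\beta_i\Big).
\]
The right side tends to $+\infty$ almost surely, which contradicts square integrability. So $\ker S_\sigma=0$.

If $\kappa=0$, note that $\psi\bar\chi=uv$ is entire and integrable, hence zero. One of the two kernels is therefore trivial, and by ergodicity $\ker S_\sigma=0$ almost surely for some fixed $\sigma$.

\step{Lower bound on $\nu$}
Take $\sigma$ with $\ker S_\sigma=0$. A normalized state with $\|S_\sigma\chi\|^2\le\eps/2$ has weight at least $1/2$ in the projector (\ref{susy}). Consequently
\be\label{low}
\nu(\eps)\ge\frac1{2\pi R^2}\,{\rm Prob}\{\mbox{such a state exists with support in }\D_R\}.
\ee
Choose in $\D_R$ the gauge in which $\phi=0$ on $\partial\D_R$, and try $\chi=\zeta e^{\sigma\phi}$ with a real $\zeta\in C_c^\infty(\D_R)$. This state is in the domain of $S_\sigma$. For $\sigma=+$ this is because $\beta_i<1$. For $\sigma=-$, cutting it off at distance $d$ from $z_i$ costs $O(d^{2\beta_i})$. By (\ref{mod}), its energy is
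\be\label{ray}
\int|\nabla\zeta|^2e^{2\sigma\phi}\Big/\int\zeta^2e^{2\sigma\phi}.
\ee

Let $\Lambda(k)=k(M(k)-\rho_L)$, a strictly convex function with $\Lambda(0)=0$. Take $k\ne0$ of sign $\sigma$, with $k\beta_*<1$ and $\Lambda(k)\ge0$. Then $\sigma\Lambda'(k)>0$. Condition on the event that all vortices of $\D_R$ satisfy $\delta<|z_i|^2/R^2<1-\delta$, which has probability $e^{-2\delta\rho\pi R^2}$. The variable
\[
2\phi(0)=\sum_{|z_i|<R}\beta_i\log\frac{R^2}{|z_i|^2}-\rho_L\pi R^2
\]
is then a shifted compound Poisson variable. Its logarithmic Laplace transform is $\pi R^2\Lambda_\delta$, where
\[
\Lambda_\delta(k)=\rho\int_\delta^{1-\delta}\av{t^{-k\beta}-1}\,dt-k\rho_L .
\]
As $\delta\to0$, $\Lambda_\delta(k)\to\Lambda(k)$ and $\Lambda'_\delta(k)\to\Lambda'(k)$. By Cram\'er's theorem, $2\phi(0)/\pi R^2$ is within $\delta$ of $\Lambda_\delta'(k)$ with probability at least
\[
\exp\big[-\pi R^2\big(k\Lambda'_\delta(k)-\Lambda_\delta(k)\big)-o(R^2)\big],\qquad R\to\infty .
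\]
One may also require that $\D_R$ contain at most $R^{5/2}$ vortices, since this fails with probability less than $e^{-R^{5/2}}$. Then $|\nabla\phi|\le C_\delta R^{3/2}$ on $\D_1$ and on $\D_R\setminus\D_{R-2}$. Take $\zeta=1$ on $\D_{R-2}$, with $|\nabla\zeta|\le1$. The energy (\ref{ray}) is at most $\exp[-\pi R^2(\sigma\Lambda_\delta'(k)-\delta)+o(R^2)]$. Insert this in (\ref{low}), and let $R\to\infty$, then $\delta\to0$:
\be\label{limsup}
\limsup_{\eps\to0}\frac{\log\nu(\eps)}{\log\eps}\le\frac{k\Lambda'(k)-\Lambda(k)}{|\Lambda'(k)|}\le|k| .
\ee
If $0\ne\kappa<1/\beta_*$, take $k=\kappa$. If $\kappa=0$, then $\Lambda\ge0$, and one lets $k\to0$. These configurations are the analogue, for vortices, of the clusters of \cite{F}.

There remains $\kappa=1/\beta_*$, where $\sigma=+$. Fix $0<\beta'<\beta_*$ and an integer $J>1/\beta'$. With probability proportional to $d^{2J}$, the disc $\D_1$ contains exactly $J$ vortices, all in $\D_d$ and all with $\beta_i\ge\beta'$. Take $R=1$ and $\zeta=1$ on $\D_{1/2}$. As $d\to0$, the numerator of (\ref{ray}) stays bounded, and $\D_d$ contributes at least $d^{2-2J\beta'}/C$ to the denominator. The left side of (\ref{limsup}) is thus at most $J/(J\beta'-1)$, which can be made arbitrarily close to $1/\beta_*$. In all cases, it is at most $|\kappa|$.

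\step{Upper bound on $\nu$: reduction to a disc}
Fix $S=S_\sigma$. Suppose that a random number $m_L$ bounds the dimension of any space of states in the domain of $S$, vanishing outside $\D_L$, on which $\|S\chi\|^2<4\eps\|\chi\|^2$ for $\chi\neq0$. Then
\be\label{count}
\nu(\eps)\le8\limsup_{L\to\infty}\frac{\av{m_L}}{\pi L^2}.
\ee
Indeed, let $P$ be the projector in (\ref{susy}). Let $0\le\theta_L\le1$ be a dilate of a fixed smooth cutoff, supported in $\D_L$ and equal to $1$ on $\D_{L/2}$. The min-max principle gives
\[
4\eps\big(\|\theta_LP\|_{HS}^2-m_L\big)\le\|S\theta_LP\|^2_{HS}\le2\|\theta_LSP\|_{HS}^2+2\|\,|\nabla\theta_L|P\|^2_{HS}.
\]
Now average, using $\tau(SPS^*)=\tau(PS^*SP)\le\eps\nu(\eps)$. One finds $2\eps\nu\int\theta_L^2\le4\eps\av{m_L}+2\nu\int|\nabla\theta_L|^2$. The last integral does not depend on $L$, and (\ref{count}) follows.

Let now $\kappa\ne0$, $\sigma={\rm sign}\,\kappa$ and $0<s<|\kappa|$. By (\ref{kappa}), condition (\ref{gamma}) can be met with $\lambda<\rho_L$ if $\sigma=+$, and with $\lambda>\rho_L$ and $\ell$ small if $\sigma=-$. Put $c=2\pi|\lambda-\rho_L|$ and $\Omega=\D_{L+2}$. In both cases $\phi$ will be corrected by a solution of (\ref{obst}), so that the field acquires the favorable sign in (\ref{BK}). The constants $C$ below are deterministic and do not depend on $L$ or $\eps$.

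\step{Dilute vortices, $\kappa>0$}
Let $t$ be large, and call a lattice square bad if $\|e^{2W}\|_{L^p(\Box)}>t$. Among the vortices of $\D_{L+1}$, discard those within distance $10$ of a bad square. Let $m_L$ be their number, and $\Gamma'$ the set of the remaining ones. By (\ref{well}) and H\"older's inequality,
\be\label{mplus}
\av{m_L}\le C_{s'}L^2t^{-s'}\qquad\mbox{for every }s'<s .
\ee
Let $U_0$ solve (\ref{obst}) with $\mu_0=\sum_{\Gamma'}\beta_i\eta_1(\cdot-z_i)-\lambda$. Put $U=U_0+\sum_{\Gamma'}\beta_ij_1(\cdot-z_i)\ge0$, extended by zero outside $\Omega$. In $\Omega$,
\be\label{DU}
0\le\Delta U+2\pi\sum_{\Gamma'}\beta_i\delta_{z_i}\le2\pi\lambda ,
\ee
so $U$ is subharmonic in $\C\setminus\Gamma'$. Write $U_0(x)=\int g\mu_0$, with $g\in\G(x)$ or $g=0$. The function $g'=g*\eta_1+j_1(\cdot-x)$ is in $\G(x)$, and
\[
U(x)=\sum_{\Gamma'}\beta_ig'(z_i)-\lambda\int g'+\lambda\int j_1\le W(x)+C .
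\]
It follows that
\be\label{Ubound}
\|e^{2U}\|_{L^p(\Box)}\le Ct
\ee
for all lattice squares within distance $3$ of $\Gamma'$. The mean value inequality then gives $e^{2U}\le Ct$ at distance exactly $1$ from $\Gamma'$, and the maximum principle extends this to larger distances. So (\ref{Ubound}) holds on every lattice square.

Each discarded vortex is removed by one linear condition. Let $\chi=e^\phi\bar u$ be in the domain of $D^*$ and vanish outside $\D_L$. Both $u$ and $\db u$ are in $L^2$. Points are removable for such functions, so $u\in H^1$ and $u=(\pi z)^{-1}*\db u$. At each discarded $z_i$, impose
\[
\int\frac{\db u(y)}{y-z_i}\,d^2y=0 .
\]
The integral converges because $|y-z_i|^{-\beta_i}\db u\in L^2$. With the origin at $z_i$, one then has
\[
u(z)=\frac z\pi\int\frac{\db u(y)}{y(z-y)}\,d^2y .
\]
Since $0<\beta_i<1$, the kernel $|z|^{-\beta_i}|y|^{\beta_i-1}/|z-y|$ is bounded on $L^2$, by the Schur test with $|y|^{-1}$. Hence $\chi/|z-z_i|\in L^2$, and $\chi$ is a limit, in the graph norm, of states that vanish near the discarded vortices.

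For such a state put $\hat\phi=\phi-U$ and $w=e^{-U}\chi=e^{\hat\phi}\bar u$. By (\ref{DU}), $c\le\Delta\hat\phi\le B$ near the support of $w$. Apply (\ref{BK}) to $\hat\phi$, and then the diamagnetic inequality:
\[
\|D^*\chi\|^2\ge4\|e^{\hat\phi}\db u\|^2\ge\|\nabla|w|\,\|^2+c\|w\|^2 .
\]
On the other hand, (\ref{Ubound}) and the H\"older and Sobolev inequalities on each square give
\[
\|\chi\|^2=\sum_\Box\int_\Box e^{2U}|w|^2\le Ct\,\big(\|\nabla|w|\,\|^2+\|w\|^2\big).
\]
Thus $\|\chi\|^2\le Ct\|D^*\chi\|^2$ on a subspace of codimension at most $m_L$. Choose $t=1/(4C\eps)$. By (\ref{count}) and (\ref{mplus}), $\nu(\eps)\le C_{s'}\eps^{s'}$.

\step{Dense vortices, $\kappa<0$}
Let $V$ be a finite dimensional space of states vanishing outside $\D_L$, on which $\|D\psi\|^2<4\eps\|\psi\|^2$ for $\psi\ne0$. By approximation, one may suppose that $V\subset C_c^\infty(\D_{L+1}\setminus\Gamma)$.

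The isolated vortices are smeared first. Put $\tilde\phi=\phi-\sum_{\rm isolated}\beta_ij_r(\cdot-z_i)\le\phi$. Away from the other vortices, $\Delta\tilde\phi=2\pi\mu-c$. On each of the disjoint discs $\D(z_i,r)$, $i$ isolated, one therefore has $\tilde\phi={\rm Re}\,\omega_i+O(1)$ with $\omega_i$ holomorphic. For $\psi=e^{-\phi}u\in V$, define
\[
f_i=1_{\D(z_i,r)}\,e^{-\omega_i}\db u,\qquad v_i=(\pi z)^{-1}*f_i,\qquad\tilde u=u-\sum_{i\ \rm isolated}\zeta_ie^{\omega_i}v_i .
\]
Here $\zeta_i$ is a translate of a fixed smooth cutoff, supported in $\D(z_i,r)$ and equal to $1$ on $\D(z_i,r/2)$. Fix $1<q<2/(1+\beta_*)$. The Young and H\"older inequalities give
\[
\int_{\D(z_i,r)}|v_i|^2\le C\|f_i\|_q^2\le C\int|z-z_i|^{2\beta_i}|f_i|^2\le C\int_{\D(z_i,r)}|D\psi|^2 .
\]
On the $i$-th disc, $\db\tilde u=(1-\zeta_i)\db u-e^{\omega_i}v_i\db\zeta_i$. Hence
\[
\|e^{-\tilde\phi}\db\tilde u\|\le C\|D\psi\|,\qquad\|\psi\|\le\|e^{-\tilde\phi}\tilde u\|+C\|D\psi\| .
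\]
For small $\eps$ the linear map $\psi\mapsto\tilde u$ is therefore injective on $V$, and
\be\label{smear}
\|e^{-\tilde\phi}\db\tilde u\|^2\le C\eps\|e^{-\tilde\phi}\tilde u\|^2 .
\ee
Moreover $\tilde u\in C_c^\infty(\Omega')$, where $\Omega'$ is $\Omega$ with the non-isolated vortices removed.

Let $U$ solve (\ref{obst}) with $\mu_0=\mu$, so that $U\le W$. For a large height $a$, let $F$ be smooth, concave and nondecreasing, with $F(t)=t$ for $t\le a$ and $F\le a+1$. Put $\hat\phi=\tilde\phi+F(U)$. In $\Omega'$,
\[
\Delta\hat\phi\le-c+2\pi(1-F'(U))\mu\le-c+2\pi\lambda1_{\{U>a\}} .
\]
Let $w=e^{-\hat\phi}\tilde u$. By (\ref{smear}), $4\|e^{-\hat\phi}\db\tilde u\|^2\le C\eps e^{2a}\|w\|^2$. Choose $a$ so that $C\eps e^{2a}=c/2$. With $\hat\Pi$ the kinetic momentum associated with $\hat\phi$, (\ref{BK}) gives
\[
\|\hat\Pi w\|^2+\frac c2\|w\|^2\le2\pi\lambda\int_{\{U>a\}}|w|^2
\]
on a space of dimension $\dim V$. Take Dirichlet conditions on $\Omega'$. The Birman-Schwinger principle and the diamagnetic bound on the resolvent kernel yield
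\[
\dim V\le(2\pi\lambda)^2\big\|1_{\{U>a\}}(\hat\Pi^2+c/2)^{-1}\big\|_{HS}^2\le C\,|\{W>a\}\cap\Omega|=:m_L .
\]
By (\ref{well}), $\av{m_L}\le CL^2e^{-2sa}\le CL^2\eps^s$. So (\ref{count}) gives $\nu(\eps)\le C\eps^s$.

In both regimes the exponent of the upper bound can be taken arbitrarily close to $|\kappa|$. For $\kappa=0$ it suffices that $\nu$ is bounded near $0$. Together with the lower bound, this proves (\ref{main}).

\head{Weak flux}
Let now all fluxes be equal to a small $\alpha$. By the Borel-Cantelli lemma, almost surely $\D(z,1)$ contains $O(\log(2+|z|))$ vortices, and the distance $d_i$ from $z_i$ to its nearest neighbor satisfies $d_i^{-1}=O(1+|z_i|^2)$. Fix such a configuration; constants may now depend on it.

Return to the gauge with flux $+\alpha$, namely $\phi_\alpha=B|z|^2/4+\alpha\log|\Xi|$, where $\Xi$ is the canonical product of genus two with zeros $\Gamma$. Put $r_i=\min(1,d_i)/3$. Termwise estimates show that $\log|\Xi|$ outside $\bigcup_i\D(z_i,r_i/4)$, and $\log|\Xi/(z-z_i)|$ on $\D(z_i,2r_i)$, are bounded by a fixed power of $2+|z|$. These functions are harmonic, so the same holds for their derivatives on slightly smaller sets.

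Write $H_\alpha$ for the Hamiltonian and $\mathcal A_\alpha=(H_\alpha-E_n)/(2B\alpha)$. The Feynman-Kac-It\^o phase is affine in $\alpha$. By dominated convergence,
\be\label{HS}
\|(e^{-H_\alpha}-e^{-H_0})1_\Box\|_{HS}\to0 ,
\ee
and in particular $e^{-H_\alpha}\to e^{-H_0}$ strongly.

\step{The limit operator}
Let $u$ be a finite sum of products of polynomials and exponentials in $z$. Off $\Gamma$, the function
\[
\psi_\alpha=(D^\dagger)^n(e^{-\phi_\alpha}u)=(-2i)^ne^{\phi_\alpha}\partial^n(e^{-2\phi_\alpha}u)
\]
solves $(H_\alpha-E_n)\psi_\alpha=0$, because $[D,D^\dagger]=2B$ there. At $\alpha=0$, the states $\psi_0$ form a dense subspace of the $n$-th level that contains the reproducing kernels $P_n(\cdot,x)$.

The operator $T_n$ is essentially self-adjoint on this subspace. Indeed, its kernel is bounded by $C\log(2+|x|)e^{-|x-y|^2/C}$. If $T_n^*v=\pm iv$, testing with $P_n(\cdot,x)$ gives $\int T_n(x,y)v(y)d^2y=\pm iv(x)$. Multiply by $\theta_L\bar v$, integrate, and take the imaginary part. By the Schur test,
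\[
\int\theta_L|v|^2\le\|[\theta_L,T_n]\|\,\|v\|^2\le C\,\frac{\log L}{L}\,\|v\|^2 ,
\]
so $v=0$.

\step{Trial states}
The function $\psi_\alpha$ violates the boundary condition at the vortices and has to be corrected. Near $z_i$, put $w=z-z_i$ and write $\phi_\alpha=B|w|^2/4+\alpha\log|w|+{\rm Re}\,\omega_i$ with $\omega_i$ holomorphic. Work in the radial gauge, that is, drop the phase $e^{i\,{\rm Im}\,\omega_i}$. If $e^{-\omega_i}u=\sum_jc^\alpha_{ij}w^j$, Rodrigues' formula gives $\psi_\alpha=\sum_jc_{ij}^\alpha y_j^\alpha$, with
\[
y_j^\alpha=(-2i)^nn!\,|w|^{-\alpha}w^{j-n}L_n^{j-n-\alpha}(B|w|^2/2)\,e^{-B|w|^2/4}.
\]
The terms with $j>n$ are $O(|w|^{1-\alpha})$ and obey the Friedrichs condition. For $j\le n$, the one-vortex Hamiltonian has the regular eigenfunctions \cite{ESV}
\[
e_j^\alpha=C_j\,|w|^{\alpha}\bar w^{\,n-j}L_j^{n-j+\alpha}(B|w|^2/2)\,e^{-B|w|^2/4},
\]
of energy $E_n+2B\alpha$. Since $L_n^{j-n}(x)$ is proportional to $x^{n-j}L_j^{n-j}(x)$, the constants $C_j$ can be chosen so that $e_j^0=y_j^0$. These $n+1$ orthogonal states span the range of $\mathcal Q_n(z_i)$.

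Let $\zeta_i$ be a fixed radial cutoff rescaled to $\D(z_i,r_i)$, equal to $1$ on $\D(z_i,r_i/2)$. Put $\tilde y_{ij}^\alpha=y_j^\alpha+\zeta_i(e_j^\alpha-y_j^\alpha)$. This function is in the domain of the one-vortex Hamiltonian $H^{(1)}_\alpha$, and
\[
v_{ij}^\alpha:=\frac{H_\alpha^{(1)}-E_n}{2B\alpha}\,\tilde y^\alpha_{ij}=\zeta_ie_j^\alpha+[H^{(1)}_\alpha,\zeta_i]\,\frac{e_j^\alpha-y_j^\alpha}{2B\alpha}.
\]
The commutator is supported in an annulus, where everything is smooth in $\alpha$. So $v_{ij}^\alpha$ has an $L^2$ limit $v^0_{ij}$, of norm $O(r_i^{-C})$, with an error $O(\alpha r_i^{-C})$. By self-adjointness,
\[
(e_j^\alpha,v_{ij}^\alpha)=(e_j^\alpha,\tilde y_{ij}^\alpha)\to\|e_j^0\|^2 .
\]
As $v_{ij}^0$ has angular momentum $j-n$, it follows that $P_nv_{ij}^0=e_j^0$.

Restore the phases, take $L=\log(1/\alpha)$, and define the following element of the domain of $H_\alpha$:
\[
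\tilde\psi_\alpha=\theta_L\Big[\psi_\alpha+\sum_i\sum_{j\le n}c_{ij}^\alpha\,\zeta_i(e_j^\alpha-y_j^\alpha)\Big].
\]
By the polynomial bounds above, the $\alpha$ dependence of the bracket, of the $c^\alpha_{ij}$ and of the $v^\alpha_{ij}$ produces errors $O(\alpha L^C)$ in $L^2(\D_L)$. By Gaussian decay, the commutator with $\theta_L$ contributes $O(\alpha^{-1}L^Ce^{-L^2/C})$ to $\mathcal A_\alpha\tilde\psi_\alpha$. Both tend to zero, and $c^0_{ij}$ has Gaussian decay in $|z_i|$. Therefore, in $L^2$,
\be\label{quasi}
\tilde\psi_\alpha\to\psi_0,\qquad\mathcal A_\alpha\tilde\psi_\alpha\to v=\sum_i\sum_{j\le n}c^0_{ij}v_{ij}^0,\qquad P_nv=T_n\psi_0 .
\ee

\step{Passage to the limit}
For $\chi\in L^2$, let $\chi_\alpha=(\mathcal A_\alpha\mp i)^{-1}\chi$, and let $\chi_0$ be a weak limit point of this bounded family. Since $(H_\alpha-E_n)\chi_\alpha\to0$, (\ref{HS}) gives $e^{-H_0}\chi_0=e^{-E_n}\chi_0$. So $\chi_0$ is in the $n$-th level. Pairing with (\ref{quasi}) gives $(\chi,\psi_0)=(\chi_0,(T_n\pm i)\psi_0)$ for all $\psi_0$. By essential self-adjointness, $\chi_0=(T_n\mp i)^{-1}P_n\chi$. The convergence is strong, because
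\[
\|\chi_\alpha\|^2=|{\rm Im}(\chi,\chi_\alpha)|\to|{\rm Im}(\chi,\chi_0)|=\|\chi_0\|^2 .
\]
By the Stone-Weierstrass theorem, $h(\mathcal A_\alpha)\to h(T_n)P_n$ strongly.

Finally, write $h(\mathcal A_\alpha)=e^{-H_\alpha}h_\alpha(\mathcal A_\alpha)e^{-H_\alpha}$, where $h_\alpha(x)=e^{2E_n+4B\alpha x}h(x)$ converges uniformly. By (\ref{HS}), ${\rm tr}\,1_\Box h(\mathcal A_\alpha)1_\Box$ tends to ${\rm tr}\,1_\Box h(T_n)P_n1_\Box$. The heat kernel bound makes these traces bounded uniformly in $\alpha$ and in the configuration. Averaging proves (\ref{weak}).

\head{Discussion and Conclusion}
For $n=0$, one has $2B\alpha T_0=4\pi\alpha P_0\sum_i\delta_{z_i}P_0$. This is the $\delta$ impurity Hamiltonian of \cite{DFO}, with coupling $2\pi\alpha/m$. By (\ref{weak}), the density of states of \cite{BGI}, with $f=\rho/\rho_L$, is the exact weak flux limit of the full problem. In the $n$-th level, a vortex acts instead as an impurity of rank $n+1$.

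At fixed flux, (\ref{main}) can be rewritten as
\[
\kappa=(1-f)\,\frac{1+\alpha\rho/\rho_L}{1-\alpha}.
\]
The projection thus locates the critical point $f=1$ correctly, and the exponent $|1-f|$ is recovered on both sides as $\alpha\to0$. For $\alpha>0$ and $f\neq1$, however, the true exponent is strictly larger. A strong field does not remove the discrepancy. As soon as $\rho/\rho_L<\alpha/(1-\alpha)$, one has $\kappa>1$, so that $\nu(\eps)/\eps$ tends to zero. The projected model predicts there a density diverging as $\eps^{-f}$. By periodicity, (\ref{main}) also covers $-1<\alpha<0$, with $\kappa=1/|\alpha|-\rho/\rho_L$. In this case the projected model has no broadening at all.

The configurations used in (\ref{limsup}) are discs of area proportional to $\log(1/\eps)$, where the vortex density is tilted to $\rho(R/|z|)^{2\kappa\beta}$. They are clusters for $\kappa>0$ and partial voids for $\kappa<0$, a side that the argument of \cite{F} did not cover. Inequality (\ref{iso}) is the reason why no other shape does better. The link between small eigenvalues of Pauli operators and large oscillations of the scalar potential is known for smooth deterministic fields \cite{EKP,HKS}, and an enhancement of low-lying states by a random field was argued in \cite{CN}. The equation $\Lambda(\kappa)=0$ is a planar counterpart of the condition that fixes the exponent for one-dimensional diffusion in a random force field \cite{BCGL}.

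With random fluxes, $M$ may stay below $\rho_L$ up to $k=1/\beta_*$, and the exponent then freezes. For instance, if $\beta/\beta_*$ has density $2(1-x)$ on $(0,1)$, then $M(k)\to\rho\beta_*$ as $k\to1/\beta_*$. So $\kappa=1/\beta_*$ for all $\rho\le\rho_L/\beta_*$, and $\kappa$ depends on the density only beyond this value.

Equation (\ref{main}) concerns the integrated density of states on a logarithmic scale. It does not give the prefactor, or the rate at which $\nu$ vanishes at $\kappa=0$. The singularities at the higher Landau levels at fixed $\alpha$ are not treated here either.

\end{document}
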